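\documentclass[pre,floatfix,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{A hierarchy of power laws for defect motion in spatiotemporal chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the statistics of rapid defect motion in a smooth, stationary, nondegenerate two-dimensional pattern, without assuming Gaussian statistics or isotropy. Finite-time displacements, flight lengths, and flight durations each follow an infinite sequence of power laws, with the common exponents $-3,-5,-8,-12,\dots$. We obtain the range and amplitude of every member exactly, in the limit of short times or high trigger velocities. The known $v^{-3}$ velocity tail is the first member. We also find the short-time behavior of all displacement moments: the second, fourth, and sixth grow as $\tau^2\ln(1/\tau)$, $\tau^3\ln(1/\tau)$, and $\tau^{11/3}$. The amplitudes obey parameter-free relations which connect flights to displacements.
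\end{abstract}

\maketitle

\bigskip

{\bf
A defect in a chaotic stripe pattern occasionally races along a line where the pattern is weak. In convection experiments these flights produce several power laws, whose exponents have not been related to each other. We calculate how often a smooth field contains such a line and how a defect moves on it. A single sequence of integers then governs velocities, flight sizes, flight times, and the growth of the moments.
}

\bigskip
\hrule
\bigskip

\section{Introduction}

Many driven systems form patterns described by a complex amplitude $\psi(x,y,t)$, whose zeros are topological defects \cite{Cross}. In defect-mediated turbulence these zeros are continually created, transported, and annihilated \cite{Coullet}. Daniels and Bodenschatz \cite{DB} tracked them in inclined layer convection and found rapid flights along tearing lines of low amplitude. Their probability distribution functions (PDFs) had exponents near $-3.5$ for the transverse velocity, $-3$ for the flight duration, and $-4$ for the flight length. The second moment of the motion was superdiffusive, while the fourth and sixth were not. They asked whether the exponents are related, as they would be for L\'evy flights, and noted that anisotropy hindered a comparison with theory.

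Earlier theory has concentrated on instantaneous velocities. Mazenko \cite{Mazenko} found a $v^{-3}$ tail within a Gaussian closure, later extended to anisotropic systems \cite{Mazenko2}, and Berry and Dennis \cite{BerryDennis} found it for Gaussian random waves. Bray \cite{Bray} obtained it from a scaling argument for pair annihilation, and it appears in simulations of anisotropic stripes \cite{Angheluta}. Joint distributions of velocity and separation have been calculated for Gaussian fields \cite{Mazenko3,Bucher} and recently measured \cite{Bucher}. The convection data have also been fitted to Tsallis distributions with a tail near $v^{-4}$ \cite{DBB}, and analyzed as space-time loops \cite{Huepe}. To our knowledge, the distributions of flights and finite-time displacements have not been derived from the field, even in the Gaussian case.

Here we show that these quantities are controlled by the integers
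\begin{equation}
q_k=1+\frac{k(k-1)}{2}=2,\ 4,\ 7,\ 11,\dots\qquad(k=2,3,4,5,\dots).
\end{equation}
Let $N(r,\tau)$ be the density of defects which survive for a time $\tau$ and are displaced by more than $r$ along $\hat{\bf x}$. For every $k\ge2$, as $\tau\to0$,
\begin{equation}
N(r,\tau)\simeq\frac{2W_k}{q_k}\,S_k\,\frac{\tau^k}{r^{q_k}},
\qquad \tau^{1/(k-1)}\ll r\ll\tau^{1/k}.
\label{e_disp}
\end{equation}
Let $R_X(r)$ and $R_t(\tau)$ be the rates of flights with length above $r$ and duration above $\tau$, for a trigger velocity $V$. For every $k\ge3$, as $V\to\infty$,
\begin{equation}
\frac{R_X(r)}{X_k}\simeq\frac{R_t(r/V)}{T_k}\simeq
\frac{S_k}{V^{k-1}\,r^{q_{k-1}}},
\qquad V^{-1/(k-2)}\ll r\ll V^{-1/(k-1)}.
\label{e_flight}
\end{equation}
The symbols $\simeq$ and $\ll$ mean that the ratio tends to one and to zero. The factors $W_k$, $X_k$, and $T_k$ are universal numbers, and the field enters only through $S_k$. These are cumulative distributions, so logarithmically binned PDFs have exponents $-3,-5,-8,-12,\dots$. The $p$th displacement moment has the short-time exponent
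\begin{equation}
\zeta(p)=\min_{k=1,2,\dots}\left[\frac{k+1}{2}+\frac{p-1}{k}\right],
\label{e_zeta}
\end{equation}
with a logarithmic factor exactly when $p=2,4,7,11,\dots$.

The idea that successive moments are dominated by increasingly degenerate singularities is due to Berry, who applied it to twinkling light \cite{Berry}. Nearly singular structures likewise set power law tails in Burgers turbulence \cite{EKMS}. The main difficulty here is to show that no other configuration, including one in which the whole gradient of $\psi$ is small, outweighs those we count.

\section{Pattern Fields}

We regard $\psi({\bf z},t)$, with ${\bf z}=(x,y)$, as a smooth random field with values in $\mathbb{R}^2$. Its law is invariant under translations of space and time. Lengths and times are measured in any fixed units.

Fix $k\ge2$. Let ${\cal P}$ be the space of $\mathbb{R}^2$-valued polynomials in $(x,y)$ of degree at most $k$, and ${\cal P}_0$ the subspace which vanishes at the origin. Volumes refer to Lebesgue measure on the coefficients, $\|P\|$ is the greatest length of a coefficient, and $D=\det(P_x,P_y)$ at the origin. Let $J\in{\cal P}$ be the Taylor polynomial of $\psi({\bf z},0)$, and $\beta=\psi_t(0)$. Let $M$ be one plus the largest magnitude of $\psi$ and its derivatives through order $k+1$ on $[-1,1]^3$.

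We make two nondegeneracy assumptions, for each $k$.
\begin{itemize}
\item[(A)] For each $m$ there is a constant $C_m$ such that $\langle M^m\,{\bf 1}_{J\in E}\rangle\le C_m\,{\rm vol}(E)$ for all Borel sets $E\subset{\cal P}$.
\item[(B)] The joint law of $(J,\beta)$ has the form $dJ\,\kappa(J,d\beta)$, where $\int\varphi(\beta)\,\kappa(J,d\beta)$ is continuous in $J$ for every continuous $\varphi$ of compact support.
\end{itemize}
Assumption (A) bounds the total mass of $\kappa(J,\cdot)$. Since $1+\|J\|\le M$, it also makes all moments of $M$ finite. Only the spatial derivatives need have a density, so $\beta$ may be determined by an equation of motion. Below, $C$ denotes constants which depend only on $k$, $m$, and the law of $\psi$, unless indicated otherwise.

The assumptions hold for any smooth stationary pattern observed with arbitrarily weak filtered noise. Precisely, let $\psi=\Phi+G$, where $\Phi$ is stationary and its local derivative bounds $M_\Phi$ have all moments finite. Let $G$ be an independent centered stationary Gaussian field with two independent components. Suppose that their spectral density has all moments finite and is positive on an open set.

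A linear relation among the derivatives of $G$ would force a polynomial to vanish on that open set. Hence $(J_G,\beta_G)$ is a nondegenerate Gaussian vector, and $(J,\beta)$ has a bounded, continuous, positive density. This gives (B). By regression, $G$ is a linear function of $J_G$ plus a smooth Gaussian field $G'$ independent of $J_G$, so $M\le M_\Phi+M_{G'}+C\|J_G\|$. Conditioning on $\Phi$ and $G'$ now gives (A), because a Gaussian density times a polynomial is bounded and $M_{G'}$ has all moments finite.

We write $\langle\sum F\rangle$ for the mean, per unit area, of a sum over the zeros with $D\ne0$ at $t=0$. In each term the origin is moved to that zero. For measurable $F\ge0$ we have the Kac-Rice relations
\begin{eqnarray}
\Big\langle\sum F(J,\beta)\Big\rangle&=&
\int_{{\cal P}_0}|D|\,dJ\int F(J,\beta)\,\kappa(J,d\beta),
\label{e_KR}\\
\Big\langle\sum M^mF(J)\Big\rangle&\le&C\int_{{\cal P}_0}|D|\,F(J)\,dJ .
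\label{e_KRM}
\end{eqnarray}

The standard argument \cite{AW} applies as follows. It suffices to take $F$ continuous with compact support in $D\neq0$, and to insert a continuous spatial cutoff. The area formula gives the analogous relations for the solutions of $\psi=f$, for almost every level $f$. The sums are continuous in $f$ by the implicit function theorem. Contributing solutions are separated by at least a constant times $1/M$, so the sum in Eqn.~\ref{e_KR} has an integrable bound independent of $f$. We let $f\to0$, using dominated convergence and (B) for Eqn.~\ref{e_KR}, and Fatou's lemma for Eqn.~\ref{e_KRM}. The choice $F=(1+\|J\|)^{-m}$ with large $m$ shows that the defect density $n=\langle\sum1\rangle$ is finite.

\section{Defect Trajectories}

A trajectory is the continuation of a zero for as long as $D\ne0$, and its charge is the sign of $D$. Following Ref.~\cite{DB}, a flight is a maximal part of a trajectory on which $|v_x|>V$. It has duration $\Delta t$ and covers a distance $\Delta X>V\Delta t$ along $\hat{\bf x}$. We count flights with finite $\Delta X$. The time integral of $|v_x|/\Delta X$ over each is one, so by stationarity their rates per unit area and time are
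\begin{equation}
R_X(r)=\Big\langle\sum\frac{|v_x|}{\Delta X}{\bf 1}_{\Delta X>r}\Big\rangle,
\qquad
R_t(\tau)=\Big\langle\sum\frac{|v_x|}{\Delta X}{\bf 1}_{\Delta t>\tau}\Big\rangle .
\label{e_rates}
\end{equation}
Here only defects in flight at $t=0$ contribute. Since no symmetry is assumed, all of our results apply to $\hat{\bf y}$ as well, with different values of $S_k$.

Near a defect with $g\equiv|\psi_y(0)|>0$, the motion reduces to one dimension. Rotate the two components of $\psi$ into $(u,w)$ such that $u_y=g$ and $w_y=0$ at the defect. Solve $u=0$ for $y=Y(x,t)$, and define
\begin{equation}
h(x,t)=w(x,Y(x,t),t),\qquad
a_j=\frac{\partial_x^jh(0,0)}{j!},\qquad b=h_t(0,0)=w_t(0).
\end{equation}
Nearby defects are the zeros of $h$, and $D=-u_yh_x$ at each of them. At the origin, $D=-ga_1$ and $v_x=-b/a_1$.

Each $a_j$ is the coefficient of $x^j$ in $w$, plus terms which involve none of the coefficients of $x,\dots,x^k$ in $w$. We may therefore replace these coefficients by $a_1,\dots,a_k$, with unit Jacobian. We write $J=(a_1,\dots,a_{k-1},J')$, where $J'$ collects $\psi_y(0)$, $a_k$, and the other rotated coefficients. The amplitudes in Eqns.~\ref{e_disp} and \ref{e_flight} are
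\begin{equation}
S_k=\int dJ'\int g\,|b|^k\,\kappa\big((0,J'),d\beta\big)
=\big\langle\delta^2(\psi)\,\delta(a_1)\cdots\delta(a_{k-1})\,g\,|b|^k\big\rangle ,
\label{e_S}
\end{equation}
where the second form is shorthand for the first. They will be shown to be finite. We assume that they are nonzero, which is automatic for the fields $\Phi+G$ above.

\section{Tearing Lines}

A defect can cover a distance $r$ in a short time $\tau$ only if $\psi$ is already of order $\tau$ along its whole path. We first bound the probability of such a tear, and then find the motion along it.

Call a defect \emph{fast} if its trajectory reaches the boundary of the square $[-r,r]^2$ at some $|t|\le\tau$, and let $\omega=1+\tau|v_x|/r$. We claim that for $r,\tau,\eta\in(0,1]$ with $r^{k+1}\le\tau$, and for $L\ge1$,
\begin{eqnarray}
\Big\langle\sum\omega\,{\bf 1}_{{\rm fast},\,M\ge L}\Big\rangle
&\le&CL^{-1}\,\tau^kr^{-q_k},
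\label{e_boundM}\\
\Big\langle\sum\omega\,{\bf 1}_{{\rm fast},\,g\le\eta}\Big\rangle
&\le&C(\eta+r)\,\tau^kr^{-q_k}.
\label{e_boundg}
\end{eqnarray}
With $L=1$, the first inequality covers all fast defects. The second shows that small gradients are negligible at every order $k$.

The proof starts from a property of plane curves. Take at most $k$ polynomial curves $\gamma_j:\mathbb{R}\to\mathbb{R}^2$ of degree at most $k$, and divide the unoriented directions into $4k$ sectors of angle $\theta=\pi/4k$. For each boundary direction ${\bf f}$, cut $\gamma_j$ at the roots of $\det({\bf f},\gamma_j')$, unless that polynomial vanishes identically. This produces at most $C$ arcs. On each arc $\gamma_j'$ stays in one convex cone of opening $\theta$, and hence so do all chords.

Choose one arc from each curve. Their sectors and the adjacent ones number at most $3k$, so some unit vector ${\bf e}$ makes an angle of at least $\theta$ with every chord of every chosen arc. Suppose that two points on a line parallel to ${\bf e}$ lie within $\tau$ of one of these arcs. The corresponding chord has transverse component at most $2\tau$, and thus length at most $2\tau/\sin\theta$. The two points are therefore within $C\tau$ of each other.

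We apply this to the set $E$ of torn polynomials. It consists of those $P\in{\cal P}_0$ with $\|P\|\le1$ and $|P_y(0)|\le\eta$ for which the projection of $\{{\bf z}\in[-r,r]^2:|P({\bf z})|\le\tau\}$ on one of the axes contains $[0,r]$ or $[-r,0]$. We will show that
\begin{equation}
{\rm vol}(E)\le C(\eta+r)\,\tau^{k-1}r^{1-q_k},\qquad
\int_E|D|\,dP\le C(\eta+r)\,\tau^kr^{-q_k}.
\label{e_poly}
\end{equation}

Consider the case of $[0,r]$ on the $x$ axis. Write $P=P_*+c(x)$, where $c(x)=\sum_{i=1}^{k-1}c_ix^i$ and $P_*$ contains the other monomials, and hold $P_*$ fixed. At the nodes $x_j=jr/2k$, $j=1,\dots,k-1$, the value $c(x_j)$ lies within $\tau$ of the curve $\gamma_j(y)=-P_*(x_j,y)$. For each choice of arcs, fix the components of the $c_i$ transverse to ${\bf e}$. Each ${\bf e}\cdot c(x_j)$ is then confined to an interval of length $C\tau$. The linear map from the ${\bf e}\cdot c_i$ to the ${\bf e}\cdot c(x_j)$ has a Vandermonde determinant proportional to $r^{k(k-1)/2}=r^{q_k-1}$. The ${\bf e}\cdot c_i$ thus occupy a volume of at most $C\tau^{k-1}r^{1-q_k}$.

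The remaining variables are bounded, and the condition on $P_y(0)$ supplies a factor of at most $C\eta$. This remains true for the $y$ axis, where $c_1=P_y(0)$ and its transverse component is restricted. Negative intervals follow by reflection. This proves the first part of Eqn.~\ref{e_poly}.

For the second part, again in the case of $[0,r]$ on the $x$ axis, set $Q({\bf z})=P({\bf z}+{\bf z}_0)$ with ${\bf z}_0\in[0,r/2]^2$. Translation preserves volume in ${\cal P}$, so the map $({\bf z}_0,P)\mapsto Q$ has Jacobian $|D|$. By B\'ezout's theorem each $Q$ has at most $k^2$ nondegenerate zeros, and hence at most $k^2$ preimages with $D\neq0$. (A comparable reduction to polynomials is used for zero counts in Ref.~\cite{GS}.) Therefore $(r^2/4)\int|D|\,dP$ is at most $k^2$ times the volume of the image.

Every $Q$ in the image has $\|Q\|\le C$, $|Q(0)|\le Cr$, and $|Q_y(0)|\le\eta+Cr$. For each $x\in[0,r/2]$ it satisfies $|Q(x,y)|\le\tau$ at some $y$. We repeat the interpolation with $c_0,\dots,c_{k-1}$ and the nodes $x_0,\dots,x_{k-1}$. The determinant has the same power of $r$, and the transverse component of $c_0=Q(0)$ gives an extra factor $Cr$. The image has volume at most $C(\eta+r)\tau^kr^{2-q_k}$. The other three cases are handled as before, which completes Eqn.~\ref{e_poly}.

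Now let a fast defect have $\Lambda\le M<2\Lambda$. Until it leaves the square, its path satisfies $|\psi({\bf z}(t),0)|\le M\tau$. Taylor's theorem and $r^{k+1}\le\tau$ give $|J({\bf z}(t))|\le CM\tau$. Hence $J/2\Lambda$ belongs to $E$, with $C\tau$ in place of $\tau$, and with $\eta=1$ if $g$ is unrestricted. Also $|v_xD|=|\det(\psi_t,\psi_y)|\le M^2$. By Eqns.~\ref{e_KRM} and \ref{e_poly}, these defects have total weight $\omega$ at most
\begin{equation}
C\Lambda^{\dim{\cal P}_0+2-m}\,(\eta+r)\,\tau^kr^{-q_k}.
\end{equation}
Taking $m$ large and summing over $\Lambda=L,2L,4L,\dots$ proves Eqns.~\ref{e_boundM} and \ref{e_boundg}.

We turn to the motion along the tear, in the limit
\begin{equation}
r,\tau\to0,\qquad \tau/r^{k-1}\to0,\qquad r^k/\tau\to\lambda\in[0,\infty).
\label{e_regime}
\end{equation}
Put $\alpha_j=a_jr^j/\tau$ for $j<k$, and call $(\alpha,J',\beta)$ the \emph{label} of the defect. Labels range over the region $g>0$. If $M\le L$ and $g\ge1/L$, then $Y$ and $h$ exist on a neighborhood depending only on $L$, with derivatives through order $k+1$ bounded in terms of $L$. Taylor expansion gives
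\begin{equation}
\frac{h(r\xi,\tau s)}{\tau}=A(\xi)+bs+o(1),\qquad
A(\xi)=\sum_{j=1}^{k-1}\alpha_j\xi^j+\lambda a_k\xi^k .
\label{e_normal}
\end{equation}
On bounded sets of $(\xi,s)$, the error and its first derivatives tend to zero uniformly over such defects. The limiting trajectory thus lies on the curve $A(\xi)+bs=0$.

By Eqn.~\ref{e_KR}, the mean density of labels is exactly
\begin{equation}
\tau^kr^{-q_k}\,|\alpha_1|\;g\,d\alpha\,dJ'\,\kappa(J,d\beta).
\label{e_labels}
\end{equation}
At fixed $\alpha$, each $a_j$ with $j<k$ tends to zero. By (B), the measure $g\,d\alpha\,dJ'\,\kappa(J,d\beta)$ converges, on continuous functions of compact support, to
\begin{equation}
d\nu=g\,d\alpha\,dJ'\,\kappa\big((0,J'),d\beta\big).
\end{equation}
The coefficients $\alpha$ become uniformly distributed whatever the field, which is the source of universality.

To use this, assign each defect a score $\Theta$ with two properties.
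\begin{itemize}
\item[(i)] $0\le\Theta\le\omega$, and $\Theta=0$ unless the trajectory reaches $|x|=r/2$ at some $|t|\le\tau$.
\item[(ii)] There is a continuous function $\Theta_0$ on an open set ${\cal G}$ of labels, whose complement has zero $\nu$-measure. For each $L$, $\Theta\to\Theta_0$ uniformly over defects with $M\le L$ and labels in a compact subset of ${\cal G}$.
\end{itemize}
Then, in the limit of Eqn.~\ref{e_regime},
\begin{equation}
\frac{\langle\sum\Theta\rangle}{\tau^kr^{-q_k}}\longrightarrow
\int|\alpha_1|\,\Theta_0\,d\nu<\infty .
\label{e_limit}
\end{equation}

To prove this, first insert a continuous cutoff supported on a compact set $K$ of labels. There $|\alpha_1|\Theta\le|\alpha_1|+|b|$ is bounded. By Eqn.~\ref{e_KRM}, defects with $M>L$ contribute at most $C_K/L$ to the left side. A thin neighborhood of $K\setminus{\cal G}$ has arbitrarily small $\nu$-measure. Property (ii) and the convergence to $\nu$ therefore give Eqn.~\ref{e_limit} with the cutoff.

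It remains to remove the cutoff. By Eqns.~\ref{e_boundM} and \ref{e_boundg}, applied with $r/2$, the left side is bounded, and defects with $M>L$ or $g<1/L$ contribute at most $C(1/L+r)$. For the others, (i) implies $|h(x,0)|\le C_L\tau$ throughout $[0,r/2]$ or $[-r/2,0]$. Since $r^k/\tau$ is bounded, the polynomial $\sum_{j<k}\alpha_j\xi^j$ is then bounded on an interval of length $1/2$, which bounds its coefficients. These labels lie in a compact set depending only on $L$. Letting $L\to\infty$ proves Eqn.~\ref{e_limit}.

\section{Defect Motion}

For the displacements, let $\Theta=1$ if the defect survives to time $\tau$ with $|\Delta x|>r$, and $\Theta=0$ otherwise. Property (i) is immediate. For (ii), follow the root of $A(\xi)+bs=0$ from $\xi=s=0$. Let ${\cal G}$ consist of the labels with $\alpha_1\neq0$ for which one of two things happens. Either the root stays simple through $s=1$ and ends at $\xi_*\ne\pm1$, or it meets a simple zero of $A'$ at some $s<1$.

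Both outcomes persist under the errors in Eqn.~\ref{e_normal}. The first does so by the implicit function theorem. In the second, $b\neq0$, so the zero set is a graph $s(\xi)$ whose slope changes sign before $s=1$, and the trajectory ends there.

If $b=0$ and $\alpha_1\ne0$, the first outcome occurs with $\xi_*=0$. If $b\ne0$, a label with $\alpha_1\neq0$ can lie outside ${\cal G}$ only if $A'$ or $(A+b)/\xi$ has a multiple root, or if $A(\pm1)=-b$. Each condition holds for finitely many $\alpha_1$ when the other variables are fixed. Thus (ii) holds, with $\Theta_0=1$ for survival with $|\xi_*|>1$ and $\Theta_0=0$ otherwise. We conclude that
\begin{equation}
\frac{N(r,\tau)}{\tau^kr^{-q_k}}\longrightarrow
F_k(\lambda)\equiv\int|\alpha_1|\,\Theta_0\,d\nu .
\label{e_cross}
\end{equation}

At $\lambda=0$, rescaling $\alpha$ by $-b$ extracts the factor $|b|^k$ and leaves $S_k$ times a universal integral. The two directions of motion contribute equally. For motion to the right, $A$ increases until it reaches $1$ at $\xi_*=\rho>1$. Write $A(\xi)=B(\xi/\rho)$, with $B(\xi)=\sum_{j=1}^{k-1}B_j\xi^j$. Then $d\alpha=\rho^{1-q_k}dB$ and $\alpha_1=B'(0)/\rho$, while fixing $\rho$ introduces the factor $\delta(B(1)-1)B'(1)/\rho$. Since $\int_1^\infty\rho^{-1-q_k}d\rho=1/q_k$, we find $F_k(0)=2W_kS_k/q_k$, with
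\begin{equation}
W_k=\int_{B'>0\ {\rm on}\ [0,1]}B'(0)\,B'(1)\,\delta\big(B(1)-1\big)\,
dB_1\cdots dB_{k-1}.
\end{equation}
This proves Eqn.~\ref{e_disp}. The number $W_k$ is positive and finite, so $S_k$ is finite. The first two values are $W_2=1$ and $W_3=\int_0^2B_1(2-B_1)\,dB_1=4/3$, giving
\begin{equation}
N\simeq S_2\frac{\tau^2}{r^2}\quad(\tau\ll r\ll\tau^{1/2}),\qquad
N\simeq\frac23S_3\frac{\tau^3}{r^4}\quad(\tau^{1/2}\ll r\ll\tau^{1/3}).
\label{e_two}
\end{equation}

Letting $\tau\to0$ at fixed $v=r/\tau$, and then $v\to\infty$, shows that a fraction $S_2/nv^2$ of the defects have $|v_x|>v$. This is the $v^{-3}$ tail, here without a Gaussian closure. A $v^{-4}$ law therefore cannot be the ultimate tail of the instantaneous velocity in these fields. A velocity measured over a time $\tau$ behaves differently. Its exponent steepens from $-3$ to $-5$, and the two asymptotes meet at $v_\times=(2S_3/3S_2\tau)^{1/2}$.

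The same calculation can be resolved by charge. The charge is $-{\rm sign}(\alpha_1)$ and the direction of motion is $-{\rm sign}(b/\alpha_1)$. The substitution $\xi\to-\xi$ reverses both and preserves $\nu$. In every range of Eqn.~\ref{e_disp}, positive defects moving one way thus have the same amplitude as negative defects moving the other way, even if the field has no symmetry. The two directions need not be equivalent for a given charge. The upslope and downslope preferences in Ref.~\cite{DB} have this qualitative form.

As a check, consider two independent, identically distributed, centered Gaussian components of unit variance. Let their covariance be an isotropic function of space times a function of time. For either component $\phi$, put $k_0^2=\langle\phi_x^2\rangle$, $\Omega^2=\langle\phi_t^2\rangle$, and $\sigma^2=\langle\phi_{xx}^2\rangle-k_0^4$. The densities of $\psi$ and $a_1$ at zero are $1/2\pi$ and $1/(\sqrt{2\pi}k_0)$, and $b$ is independent of $J$. Given $\psi=0$ and the gradient, $a_2$ is a centered Gaussian of standard deviation $\sigma(1+u_x^2/g^2)/2$. Using $\langle g\rangle=\sqrt{\pi/2}\,k_0$ and $\langle g^3/(g^2+u_x^2)\rangle=\frac38\sqrt{2\pi}\,k_0$, we obtain
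\begin{equation}
S_2=\frac{\Omega^2}{4\pi},\qquad S_3=\frac{3\Omega^3}{4\pi^2\sigma}.
\end{equation}
With $n=k_0^2/2\pi$, the value of $S_2$ reproduces the tail of the known PDF, which is proportional to $(1+k_0^2|{\bf v}|^2/\Omega^2)^{-2}$ \cite{Mazenko,BerryDennis}.

We next consider the moments of $\min(|\Delta x|,\ell)$, where $\ell$ is any fixed length such as the field of view:
\begin{equation}
\mu_p(\tau)=\frac pn\int_0^\ell r^{p-1}N(r,\tau)\,dr .
\end{equation}
The surviving fraction tends to one as $\tau\to0$, so normalizing by the survivors gives the same leading behavior. We need the bound
\begin{equation}
N(r,\tau)\le C_\ell\,\tau^kr^{-q_k}\qquad(k\ge2,\ \ r\le\ell,\ \ \tau\le1).
\label{e_global}
\end{equation}
For $r\le\tau^{1/k}$ it follows from Eqn.~\ref{e_boundM}. For $\tau^{1/(j-1)}\le r\le\tau^{1/j}$ with $k<j\le2k$, we use the bound of order $j$. It is the smaller one, because the ratio of orders $i+1$ and $i$ is $\tau/r^i$. For $r>\tau^{1/2k}$, monotonicity in $r$ gives $N\le C\tau^{k+1/2-1/2k}\le C\tau^k$.

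For $0<p<2$, put $r=v\tau$. The bound $N\le\min(n,C_\ell v^{-2})$ allows dominated convergence, and $\mu_p\simeq\langle|v_x|^p\rangle\tau^p$, where the average is over defects.

For $q_k<p<q_{k+1}$, put $r=\rho\tau^{1/k}$. By Eqn.~\ref{e_global} at orders $k$ and $k+1$, the ratio $N/\tau^{k-q_k/k}$ is at most $C_\ell\min(\rho^{-q_k},\rho^{-q_{k+1}})$. Eqn.~\ref{e_cross} and dominated convergence give
\begin{equation}
\mu_p\simeq\tau^{k+(p-q_k)/k}\;\frac pn\int_0^\infty\rho^{p-1-q_k}F_k(\rho^k)\,d\rho .
\end{equation}
The integral is positive, since $\liminf_{\lambda\to0}F_k(\lambda)\ge F_k(0)>0$ by Fatou's lemma.

For $p=q_k$, Eqn.~\ref{e_disp} makes the integrand proportional to $1/r$ between $L\tau^{1/(k-1)}$ and $\tau^{1/k}/L$. The relative error there is uniformly small for large $L$. Larger $r$ contribute $O(\tau^k)$ by the bound of order $k+1$. Smaller $r$ contribute $O(\tau^k)$ by the bound of order $k-1$, or by $N\le n$ when $k=2$. Hence
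\begin{equation}
\mu_{q_k}\simeq\frac{2W_kS_k}{k(k-1)\,n}\,\tau^k\ln\frac1\tau .
\end{equation}
These three cases prove Eqn.~\ref{e_zeta}. For the orders studied in Ref.~\cite{DB},
\begin{equation}
\mu_2\simeq\frac{S_2}{n}\tau^2\ln\frac1\tau,\qquad
\mu_4\simeq\frac{4S_3}{9n}\tau^3\ln\frac1\tau,\qquad
\mu_6\propto\tau^{11/3}.
\label{e_246}
\end{equation}
The ratio $\zeta(p)/p$ decreases for $p>2$, and $\zeta(p)\simeq\sqrt{2p}$ at large $p$. No single diffusion exponent describes the short-time motion.

\section{Flight Events}

For the flights we take $k\ge3$, $\tau=r/V$, and $\lambda=0$. Eqn.~\ref{e_regime} is then the range stated in Eqn.~\ref{e_flight}. Let $\Theta$ be $\tau$ times either summand of Eqn.~\ref{e_rates}. A counted flight has $\Delta X>r$ in both cases, so $\Theta\le\omega$. It extends at least $r/2$ forward or backward from the defect and covers that distance in less than $\tau$. This gives property (i).

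By Eqn.~\ref{e_normal}, $V/v_x$ tends to $-A'(\xi)/b$ along the trajectory when $b\ne0$. If $|\alpha_1|>|b|$, the defect is not in flight. If $0<|\alpha_1|<|b|$, let $I$ be the largest interval about the origin on which $0<|A'|<|b|$. Suppose that $I$ is bounded and $A''\neq0$ at its ends. The ends are then stable under the errors in Eqn.~\ref{e_normal}, and
\begin{equation}
\frac{\Delta X}{r}\to|I|,\qquad
\frac{\Delta t}{\tau}\to\frac1{|b|}\int_I|A'|\,d\xi,\qquad
\frac{\tau|v_x|}{\Delta X}\to\frac{|b|}{|\alpha_1|\,|I|}.
\label{e_shape}
\end{equation}

These suppositions fail only if $A'$ is constant, or for finitely many $\alpha_1$ at fixed values of the other variables. We must also exclude the labels for which either of the first two limits equals one. The stretching $\alpha_j\to\rho^{1-j}\alpha_j$ multiplies both limits by $\rho$. Each excluded set thus has uncountably many disjoint images under invertible linear maps, and so has measure zero. This gives property (ii).

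Inserting Eqn.~\ref{e_shape} into Eqn.~\ref{e_limit} and rescaling $\alpha$ by $|b|$ again produces the weight $g|b|^k$. We obtain Eqn.~\ref{e_flight}, with the positive numbers
\begin{equation}
X_k=\int_{|I|>1}\frac{d\alpha}{|I|},\qquad
T_k=\int_{\int_I|A'|d\xi>1}\frac{d\alpha}{|I|},
\end{equation}
evaluated at $|b|=1$ and $0<|\alpha_1|<1$. They are finite because both domains are bounded.

For $k=3$ the function $A'$ is linear, so these flights begin at a creation or end at an annihilation. Here $|I|=1/(2|\alpha_2|)$ and $\int_I|A'|\,d\xi=|I|/2$, which give $X_3=1$ and $T_3=1/4$. Together with Eqns.~\ref{e_two} and \ref{e_246}, this yields four measurements of one quantity, each in its own range:
\begin{equation}
V^2r^2R_X(r)\simeq4V^4\tau^2R_t(\tau)\simeq
\frac{3r^4N(r,\tau)}{2\tau^3}\simeq
\frac{9n\,\mu_4(\tau)}{4\tau^3\ln(1/\tau)}\simeq S_3 .
\label{e_sum}
\end{equation}
The exponent $-3$ of the flights is thereby tied to the exponent $-5$ of the displacements. For $k\ge4$, both ends of $I$ can lie at $|A'|=|b|$. The longer flights therefore include bursts in the middle of a defect's life, like the one illustrated in Ref.~\cite{DB}.

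\section{Conclusion}

Rapid defect motion in a smooth nondegenerate pattern is governed by how nearly the field can vanish along a curve. This fixes one sequence of exponents for displacements, flight lengths, and flight durations, together with the scaling of every moment. Anisotropy changes only the amplitudes. The results hold even for Gaussian fields whose correlations have finite range, so such power laws are not in themselves evidence of long memory or L\'evy transport.

The measured exponents $-3$, $-3.5$, and $-4$ \cite{DB} all lie between the first two members of the sequence. Moreover, $\Delta X>V\Delta t$ implies $R_X(V\tau)\ge R_t(\tau)$, so the fitted values $-4$ for lengths and $-3$ for durations cannot both be ultimate tails. A crossover is a plausible reading of the data, but we have not established it. The experimental trigger was less than twice the standard deviation of $v_x$, and the trajectories were smoothed, so the data are not in our asymptotic regime. Repeating the analysis at several $\tau$ and $V$ would test both $v_\times\propto\tau^{-1/2}$ and Eqn.~\ref{e_sum}. Since the ranges narrow as $k$ grows, only the first few are likely to be resolved.

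Several questions remain open. We have verified the assumptions for patterns with weak additive noise, but not for noise-free solutions of the Boussinesq or Ginzburg-Landau equations. They fail for strictly monochromatic waves, whose derivatives obey a linear constraint. Finally, we have not treated the velocity power spectrum or diffusion at long times, where interactions between defects should matter.

\begin{thebibliography}{99}

\bibitem{Cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).

\bibitem{Coullet} P. Coullet, L. Gil, and J. Lega, Phys. Rev. Lett. {\bf 62}, 1619 (1989).

\bibitem{DB} K. E. Daniels and E. Bodenschatz, Chaos {\bf 13}, 55 (2003); arXiv:nlin/0211003.

\bibitem{Mazenko} G. F. Mazenko, Phys. Rev. Lett. {\bf 78}, 401 (1997).

\bibitem{Mazenko2} G. F. Mazenko, ``Vortex velocity probability distributions in phase ordering kinetics,'' arXiv:cond-mat/0308599.

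\bibitem{BerryDennis} M. V. Berry and M. R. Dennis, Proc. R. Soc. Lond. A {\bf 456}, 2059 (2000).

\bibitem{Bray} A. J. Bray, Phys. Rev. E {\bf 55}, 5297 (1997).

\bibitem{Angheluta} L. Angheluta, P. Jeraldo, and N. Goldenfeld, Phys. Rev. E {\bf 85}, 011153 (2012).

\bibitem{Mazenko3} G. F. Mazenko, ``Vortex velocity pair correlations,'' arXiv:cond-mat/9705052.

\bibitem{Bucher} T. Bucher, A. Gorlach, {\it et al.}, ``Superluminal correlations in ensembles of optical phase singularities,'' arXiv:2509.17675.

\bibitem{DBB} K. E. Daniels, C. Beck, and E. Bodenschatz, Physica D {\bf 193}, 208 (2004).

\bibitem{Huepe} C. Huepe, H. Riecke, K. E. Daniels, and E. Bodenschatz, Chaos {\bf 14}, 864 (2004).

\bibitem{Berry} M. V. Berry, J. Phys. A {\bf 10}, 2061 (1977).

\bibitem{EKMS} W. E, K. Khanin, A. Mazel, and Ya. Sinai, Phys. Rev. Lett. {\bf 78}, 1904 (1997).

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009).

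\bibitem{GS} L. Gass and M. Stecconi, ``The number of critical points of a Gaussian field: finiteness of moments,'' Probab. Theory Relat. Fields {\bf 190}, 1167 (2024).

\end{thebibliography}

\end{document}
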